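# Fluctuation patterns and sharp conditional reversibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** *In a reversible Anosov system, Gallavotti's theorem relates the probability of a fluctuation pattern at entropy creation $p$ to that of the reversed pattern at entropy creation $-p$. The relation is one between exponential rates. We prove it with a factor $1+\varepsilon$, for all mixing, dissipative, reversible Anosov maps and flows. The estimate holds simultaneously for all sets of motions, however improbable, whose initial and final layers dissipate at the conditioned rate. The remaining motions have probability exponentially small in the length of the layers. As a consequence the two conditioned states can be coupled so that one motion shadows the reverse of the other during the whole observation, except for layers whose length does not grow with the observation time. No non-lattice condition and no rate of mixing are assumed. We also show that the shadowing cannot be prolonged, and that no other odd observable restores reversibility.*

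## §1. Entropy creation and conditioned states

Let $S_t$ be a smooth, topologically mixing Anosov system on a compact manifold $\mathcal F$. It is either a flow, $t\in\mathbb G=\mathbb R$, or the iteration of a map, $t\in\mathbb G=\mathbb Z$. For maps all times are integers and time integrals are sums. Stable vectors contract at least like $Ce^{-\lambda t}$.

The system is *reversible*: a smooth involution $I$, preserving a smooth volume $\mathrm{vol}$, satisfies $IS_t=S_{-t}I$. The entropy created in a time $t$ is

$$A_t(x)=-\log|\det\partial S_t(x)|=\int_0^t\sigma(S_ux)\,du .\tag{1.1}$$

The SRB distribution is $\mu$, and the system is *dissipative*: $\sigma_+=\int\sigma\,d\mu>0$. These are the hypotheses of [G1].

We observe the motion during $[0,\tau]$. The involution $J=IS_\tau$ reverses such a motion, and

$$S_tJx=IS_{\tau-t}x,\qquad A_t(Jx)=-A_t(S_{\tau-t}x),\qquad \mathrm{vol}(JE)=\int_Ee^{-A_\tau}\,d\mathrm{vol}.\tag{1.2}$$

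Let $\lambda_u$ be the local expansion rate of unstable volume. The limit $P(\beta)=\lim_{t\to\infty} t^{-1}\log\int e^{-\beta A_t}d\mu$ is the pressure of $-\lambda_u-\beta\sigma$. It is analytic, with $P''>0$, and the fluctuation theorem, [GC], [Ge], says that $P(\beta)=P(1-\beta)$. The range of $-P'$ is an interval $(-p^*\sigma_+,p^*\sigma_+)$ with $p^*>1$. For $|p|<p^*$ define $\beta(p)$ by $-P'(\beta(p))=p\sigma_+$. Then $\beta(-p)=1-\beta(p)$.

To condition on $A_\tau$ with a fixed precision we must allow for its values being essentially discrete. Let $H\subset\mathbb G\times\mathbb R$ be the closed group generated by the pairs $(|\gamma|,A(\gamma))$, the period and the entropy creation of the closed orbits $\gamma$. Put $\Gamma=\{b:(0,b)\in H\}$.

By reversibility $H$ contains $(2|\gamma|,0)$ and $(0,2A(\gamma))$. Some $A(\gamma)$ is nonzero, since $\sigma_+>0$. By mixing the periods generate a dense subgroup of $\mathbb G$. Hence $\Gamma$ is $\mathbb R$ or a lattice $\ell\mathbb Z$, and

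$$H=\{(u,b):u\in\mathbb G,\ b\in\theta u+\Gamma\}\tag{1.3}$$

for some $\theta$, with $\theta=0$ for flows.

A *window* is a continuous, compactly supported $\psi\ge0$ that does not vanish identically on any coset of $\Gamma$. If $\Gamma=\mathbb R$ we also admit the indicator of an interval. We fix a window and define the *conditioned state*

$$\mu_{\tau,p}(dx)=\frac{\psi(A_\tau(x)-p\sigma_+\tau)\,\mu(dx)}{\int\psi(A_\tau-p\sigma_+\tau)\,d\mu}.\tag{1.4}$$

## §2. Fluctuation patterns and their reversals

The conditional reversibility theorem of [G1], see also [G2], states that a pattern at $p$ and the reversed pattern at $-p$ have the same conditional large deviation rate. Its modern form is a symmetry of the rate function for empirical measures, valid for weak Gibbs states, [CJPS], following [MV]. Such statements cannot distinguish a conditional probability $1/10$ from $9/10$.

For finite Markov jump processes, [BJ] obtain equality of the limiting probabilities of a segment of fixed duration. Their derivation is not meant to be rigorous and uses the equivalence of conditioned and biased ensembles, [CT].

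Exact identities are known when the initial state is itself invariant under $I$, [ES], [J]; the last relation in (1.2) is one of them. The stationary state has no such identity, because $\mu$ and $I\mu$ are mutually singular.

Because of this singularity we compare sets up to a small neighborhood. Write $x\sim_Ly$ if

$$d(S_tx,S_ty)\le C_0\,e^{-\lambda\min(t-L,\;\tau-L-t)}\qquad\text{for }L\le t\le\tau-L,\tag{2.1}$$

where $C_0$ depends only on the system and is fixed in §6. Let $E^L$ be the set of $y$ with $y\sim_Lx$ for some $x\in E$. Finally let

$$\mathcal G_q=\Big\{x:\ \big|L^{-1}A_L(x)-q\sigma_+\big|\le\delta,\quad \big|L^{-1}A_L(S_{\tau-L}x)-q\sigma_+\big|\le\delta\Big\}$$

be the set of motions whose first and last layers dissipate at a rate close to $q\sigma_+$.

**Theorem 1 (sharp conditional reversibility).** *Let $p_0<p^*$ and $\varepsilon>0$. There are $\delta,c,C,L_0>0$ such that the following holds whenever $|p|,|q|\le p_0$ and $L_0\le L\le\tau/2$.*

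*(a) For every closed $E\subset\mathcal G_q$,*
$$\mu_{\tau,p}(E)\le(1+\varepsilon)\,\frac{K(q)}{K(p)}\;\mu_{\tau,-p}(JE^L).\tag{2.2}$$
*The factor $K$, given in (6.3), is independent of $E,L,\varepsilon$ and is uniformly bounded away from $0$ and $\infty$.*

*(b) $\mu_{\tau,p}(\mathcal G_p)\ge1-Ce^{-cL}$.*

*In particular, taking $q=p$, every closed $E\subset\mathcal F$ satisfies*
$$\mu_{\tau,p}(E)\le(1+\varepsilon)\,\mu_{\tau,-p}(JE^L)+Ce^{-cL}.\tag{2.3}$$

The opposite inequality follows by exchanging $p$ and $-p$. The length $L_0$ does not depend on $\tau$.

**Corollary 1 (individual motions).** *For each $\varepsilon>0$ there is an $L$ with the following property. For all $\tau\ge2L$ and $|p|\le p_0$ one can draw $x$ from $\mu_{\tau,p}$ and $y$ from $\mu_{\tau,-p}$ jointly, so that $x\sim_LJy$ with probability at least $1-\varepsilon$.*

*Proof.* Strassen's theorem, [St], says that if $\mathcal R$ is a closed relation and $\mu_1(E)\le\mu_2(\mathcal R(E))+\varepsilon$ for all closed $E$, then some coupling of $\mu_1,\mu_2$ gives $\mathcal R$ probability at least $1-\varepsilon$. Apply it to (2.3). ∎

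**Corollary 2 (patterns).** *Let $\tau\to\infty$ and $L\to\infty$, with $L\le\tau/2$. Let $\Phi=\Phi_\tau:\mathcal F\to(0,1]$ satisfy*
$$|\log\Phi(x)-\log\Phi(y)|\le e^{\lambda L/4}\int_L^{\tau-L}d(S_tx,S_ty)\,dt .$$
*Then $\mu_{\tau,p}(\Phi)-\mu_{\tau,-p}(\Phi\circ J)\to0$, uniformly in $\Phi$ and $|p|\le p_0$. If $\log\mu_{\tau,p}(\Phi)=o(L)$, then also*
$$\frac{\mu_{\tau,p}(\Phi)}{\mu_{\tau,-p}(\Phi\circ J)}\longrightarrow1 .\tag{2.4}$$

*Proof.* If $x\sim_{L/2}y$ then $\Phi(x)/\Phi(y)=1+O(e^{-\lambda L/4})$. Apply (2.3), with $L/2$, to the sets $\{\Phi\ge z\}$ and integrate over $z\in(0,1]$. This gives
$$\mu_{\tau,p}(\Phi)\le(1+\varepsilon+o(1))\,\mu_{\tau,-p}(\Phi\circ J)+Ce^{-cL/2}.$$
The same holds with the two sides exchanged, and $\varepsilon$ is arbitrary. ∎

Here are two applications, for a smooth observable with $F\circ I=\varepsilon_FF$, $\varepsilon_F=\pm1$.

1) Measure whether $F$ follows a pattern $\varphi$ during a central interval $\Delta$, with tolerance $\eta$, by
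$$\Phi(x)=\exp\Big(-\eta^{-1}\int_\Delta|F(S_tx)-\varphi(t)|\,dt\Big).$$
Then $\Phi\circ J$ is the same functional for the reversed pattern $\varepsilon_F\varphi(\tau-t)$. If $|\Delta|=o(\tau)$, then $\Phi\ge e^{-o(\tau)}$ and we may take $L\approx\tau/4$. So (2.4) holds for all uniformly bounded patterns of duration $o(\tau)$.

2) Record $F(S_jx)$ at all integer times in $[L,\tau-L]$, with independent errors of density $e^{-|z|/\eta}/2\eta$. Take for $\Phi(x)$ the probability that the record falls in a given set. It follows that the record at $p$ and the reversed record at $-p$ have total variation distance tending to $0$, however slowly $L$ diverges. Thus, given the entropy creation, no test on the record can detect the direction of time.

The second theorem shows that neither the time range nor the conditioning variable can be improved.

**Theorem 2.** *(a) There are $d_0,c,C>0$ such that, for $|p|\le p_0$, large $\tau$ and any joint drawing of $x$ from $\mu_{\tau,p}$ and $y$ from $\mu_{\tau,-p}$, the motions of $x$ and $Jy$ stay $d_0$-close during $[\tau,\tau+t]$ with probability at most $Ce^{-ct}$. The same holds for $[-t,0]$.*

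*(b) Let $\Xi$ be a Hölder observable, not a coboundary, whose time integral is odd: $\Xi_\tau\circ J=-\Xi_\tau$. Condition as in (1.4) on $\Xi_\tau\approx\pm q\tau$, with a window for $\Xi$ and with $q$ interior to the range of the invariant averages of $\Xi$. If (2.3) holds for these two states, for a single $q$ and every $\varepsilon$, then $\sigma$ is cohomologous to a nonzero multiple of $\Xi$.*

The proof of Theorem 1 has two steps. A conditioned motion forgets during its first layer whether it started from $\mu$ or from the volume (§5). For the volume, reversal is exact by (1.2), and it turns the last layer into a first one (§6).

## §3. Symbolic description of maps and flows

We use the following standard facts on Markov partitions, [S], [B], [BR], [PP].

There is a mixing subshift of finite type $(\Sigma,T)$. We write its points as $\omega=(\omega^-,\omega^+)$, with $\omega^+=(\omega_j)_{j\ge0}\in\Sigma^+$. There are a Hölder function $r(\omega^+)>0$, equal to $1$ for maps, and a locally Hölder map $\pi:\Sigma\times\mathbb G\to\mathcal F$ with
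$$\pi(\omega,u+t)=S_t\pi(\omega,u),\qquad\pi(\omega,u)=\pi(T\omega,u-r(\omega^+)).$$
They have three properties.

(i) On $\{0\le u<r\}$ the map $\pi$ is almost everywhere one to one and carries a multiple of $\hat m\times du$ to $\mu$. Here $\hat m$ is the Gibbs state of a Hölder potential. We call $m$ its marginal on $\Sigma^+$.

(ii) If $\omega^+=\omega'^+$ and $0\le u<r$, then $d(S_t\pi(\omega,u),S_t\pi(\omega',u))\le C_1e^{-\lambda t}$ for $t\ge0$.

(iii) Each of the measures $\rho=\mu$ and $\rho=\mathrm{vol}$ is the image under $\pi$ of a measure
$$\tilde\rho=g_\rho(\omega,u)\,m^-_\rho(d\omega^-)\,m(d\omega^+)\,du .\tag{3.1}$$
Here $m_\rho^-$ is finite and $g_\rho\ge0$ is continuous with compact support. We set $g_\rho=0$ on inadmissible pairs $(\omega^-,\omega^+)$. For maps it is supported at $u=0$.

For $\mu$, (iii) is the product structure of Gibbs states. For the volume it expresses the absolute continuity of the invariant foliations, and the equivalence, with continuous density, of $m$ and the volume on unstable fibres.

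For flows two adjustments of the usual coding, with return time $r_0$, are needed. To make $g_\rho$ continuous, replace the indicator of $0\le u<r_0(\omega)$ by the partition of unity $\int_0^{r_0(\omega)}j(u-v)\,dv$, where $j$ is a continuous, compactly supported probability density. Then shift $u$ by a Hölder function of $\omega$, so that $r_0$ becomes a positive cohomologous function of $\omega^+$ alone. This preserves the form (3.1).

By Livšic's theorem and (1.3) there is a Hölder function $\chi:\mathcal F\to\mathbb R/\Gamma$ with
$$A_t(x)\equiv\theta t+\chi(S_tx)-\chi(x)\pmod\Gamma .\tag{3.2}$$
This is void when $\Gamma=\mathbb R$. We can then choose a Hölder function $s(\omega^+)$ and a continuous function $B(\omega,u)$ such that $X=(r,s)$ takes values in $H$ and
$$\begin{aligned}
&A_t(\pi(\omega,u))=B(\omega,u+t)-B(\omega,u),\\
&B(\omega,u)=s(\omega^+)+B(T\omega,u-r(\omega^+)),\\
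&B(\omega,u)\equiv\chi(\pi(\omega,u))+\theta u\pmod\Gamma .
\end{aligned}\tag{3.3}$$

If $\Gamma=\mathbb R$ this is Sinai's reduction to one-sided functions. In the lattice case, first take for $B(\omega,0)$ a continuous real lift of $\chi(\pi(\omega,0))$. The resulting $s$ is continuous with discrete values, so it depends on finitely many symbols. Replace it by the cohomologous one-sided function $s\circ T^n$, and adjust the additive constant in $B$.

We write $X_n=(r_n,s_n)=\sum_{j<n}X\circ T^j$. The cocycle $X$ is *aperiodic*:

$$\text{if }k\in\mathbb R^2\text{ and }e^{ik\cdot X}\text{ is a coboundary on }\Sigma^+,\text{ then }e^{ik\cdot w}=1\text{ for all }w\in H.\tag{3.4}$$

Indeed, let $e^{ik\cdot X}=h\circ T/h$. By (3.3) and (i), the function $h(\omega^+)e^{ik\cdot(u,B(\omega,u))}$ descends to a measurable $\tilde h$ on $\mathcal F$, with $\tilde h\circ S_t=e^{ik\cdot(t,A_t)}\tilde h$ almost everywhere for $\mu$. Measurable solutions of a circle-valued Hölder cohomological equation, with respect to a Gibbs state of an Anosov system, have Hölder versions, [PW], [W]. Evaluating on closed orbits gives (3.4).

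## §4. A renewal estimate

Let $\mathcal L$ be the transfer operator of $T$ with respect to $m$. For $f$ continuous and compactly supported on $\Sigma^+\times\mathbb G\times\mathbb R$, and $Z=(Z_1,Z_2)\in\mathbb G\times\mathbb R$, put
$$Uf(y,Z)=\sum_{n\ge0}\mathcal L^n\big[f(\cdot,X_n(\cdot)-Z)\big](y).$$

Let $\xi_\beta=(P(\beta),\beta)$. The operator $\mathcal L_\beta g=\mathcal L(e^{-\xi_\beta\cdot X}g)$ has leading eigenvalue $1$, with eigenfunction $h_\beta>0$ and eigenmeasure $\nu_\beta$, normalized by $\nu_\beta(h_\beta)=1$. The drift $M=\int Xh_\beta\,d\nu_\beta$ satisfies $M_2/M_1=-P'(\beta)$.

The next lemma is of a familiar type, [La], [BL], [Wa], [DN]. We prove it because we need it uniformly and in all arithmetic cases.

**Lemma 1.** *Let $\beta$ vary in a compact interval, and $f$ in a compact family of functions with a common compact support. Uniformly in $\beta,f,y$:*

*(a) $|Uf(y,Z)|\le CZ_1^{-1/2}e^{\xi_\beta\cdot Z}$ whenever $Z_1\ge1$.*

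*(b) If $Z_2=-P'(\beta)Z_1$ and $Z_1\to\infty$, then*
$$Z_1^{1/2}e^{-\xi_\beta\cdot Z}\,Uf(y,Z)=c_\beta h_\beta(y)\int\nu_\beta(dz)\int_{H-Z}f(z,w)e^{\xi_\beta\cdot w}\,dw+o(1).$$
*Here $dw$ is Haar measure, and $c_\beta>0$ is continuous in $\beta$.*

*Proof.* We have $Uf=e^{\xi_\beta\cdot Z}U_\beta(e^{\xi_\beta\cdot w}f)$, where $U_\beta$ is defined with $\mathcal L_\beta$ in place of $\mathcal L$. So it suffices to study $U_\beta$. Since $H$ is cocompact, a bounded translation of $f$ reduces us to $Z\in H$. In (b) we then have $Z=N_0M+O(1)$ with $N_0=Z_1/M_1$.

First let $f(z,w)=f_1(z)f_2(w)$, where $f_1$ is Hölder and $\hat f_2$ is smooth with compact support in the dual group $\hat H$. Put $\mathcal L_{\beta,k}g=\mathcal L_\beta(e^{ik\cdot X}g)$. From $\int_0^\infty e^{-N}N^n\,dN=n!$ and Fourier inversion,
$$U_\beta f=\int_0^\infty V_N\,dN,\qquad V_N(y,Z)=\int_{\hat H}\hat f_2(k)\,e^{-ik\cdot Z}\,\big(e^{N(\mathcal L_{\beta,k}-1)}f_1\big)(y)\,dk .$$

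By the complex Ruelle–Perron–Frobenius theorem, [PP, Theorem 4.5], the spectrum of $\mathcal L_{\beta,k}$ on Hölder functions lies in the closed unit disk. It contains $1$ only if $e^{ik\cdot X}$ is a coboundary, which by (3.4) means $k=0$ in $\hat H$. So on compact sets not containing $0$, the operator $e^{N(\mathcal L_{\beta,k}-1)}$ is $O(e^{-cN})$. By analyticity so are its first two $k$-derivatives.

Near $k=0$, up to an error of the same kind, this operator equals $e^{N(\Lambda(k)-1)}\Pi_k$. Here $\Pi_k$ is analytic in $k$, $\Pi_0g=h_\beta\nu_\beta(g)$, and
$$\Lambda(k)=1+ik\cdot M-\tfrac12\,k\cdot\mathcal Dk+O(|k|^3).$$
The form $k\cdot\mathcal Dk$ is $(k\cdot M)^2$ plus the asymptotic variance of $k\cdot X$. If it vanishes, then $k\cdot X$ is a coboundary. By (3.4) all multiples of $k$ then annihilate $H$, and $H$ spans $\mathbb R^2$, so $k=0$. Thus $\mathcal D$ is positive definite.

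Rescaling $k$ by $N^{-1/2}$ gives, uniformly in $Z$, as $N\to\infty$,
$$NV_N=c'_\beta\,h_\beta(y)\,\nu_\beta(f_1)\Big(\int_Hf_2\Big)\exp\Big(-\frac{(Z-NM)\cdot\mathcal D^{-1}(Z-NM)}{2N}\Big)+o(1).\tag{4.1}$$

Near $0$ the function $e^{N(\Lambda(k)-1-ik\cdot M)}$ is bounded by $e^{-cN|k|^2}$, and its second derivatives by $C(1+N+N^2|k|^2)e^{-cN|k|^2}$. We estimate the integral both directly and after two integrations by parts, using a smooth cutoff around $0$. The exponentially small terms contribute at most $Ce^{-cN}/(1+|Z|^2)$. Altogether
$$|V_N|\le\frac{C}{1+N+|Z-NM|^2}.\tag{4.2}$$

Since $|Z-NM|\ge|Z_1-NM_1|$, integrating (4.2) over $N$ gives (a). For (b), substitute $N=N_0+x\sqrt{N_0}$. By (4.2), $N_0|V_N|\le C/(1+x^2)$, so (4.1) and dominated convergence apply. All these spectral estimates are uniform for $\beta$ in a compact interval.

To pass to general $f$, fix $f_0>0$ on $H$ with $\hat f_0$ smooth and compactly supported. Approximate $f/f_0$ uniformly by finite sums of the products just treated. Then $f$ lies within $\eta f_0$ of such a sum, with $\eta$ arbitrarily small. The operator $U_\beta$ is positive, so (a) for $f_0$ controls the error. This proves the lemma for $f$, and uniformly on compact families. ∎

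To connect $U$ with the motion, let
$$Y=\{(y,v):y\in\Sigma^+,\ 0\le v<r(y)\},$$
with the measure $d\zeta=m(dy)\,dv$. Given $(\omega,u)$ and $t\ge-u$, let $n$ be the integer with $r_n(\omega^+)\le u+t<r_{n+1}(\omega^+)$, and put
$$\zeta_t(\omega,u)=\big(T^n\omega^+,\ u+t-r_n(\omega^+)\big)\in Y .$$
For each $y$ choose a past depending only on $y_0$. This gives $\hat y\in\Sigma$ and a point $\hat x(\zeta)=\pi(\hat y,v)$. By (ii), the motion after time $t$ is exponentially asymptotic to that of $\hat x(\zeta_t)$.

The definition of $\mathcal L$ gives, for any measurable $D\subset Y$ and any measurable function $b$ on $Y$,
$$\int 1_D(\zeta_t)\,f\big(\omega^+,u,s_n-b(\zeta_t)\big)\,m(d\omega^+)\,du=\int_DUf\big(y,(t-v,b(\zeta))\big)\,d\zeta .\tag{4.3}$$

**Lemma 2.** *For $\beta_1,\beta_2$ in a compact interval, $t_1,t_2\ge1+\max r$, and all $b_1,b_2$,*
$$\mu\big(|A_{t_1}-b_1|\le1,\ |A_{t_2}\circ S_{t_1}-b_2|\le1\big)\le C\prod_{i=1,2}t_i^{-1/2}e^{P(\beta_i)t_i+\beta_ib_i}.$$

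*Proof.* Use the representation (i). By (3.3), $A_{t}=s_n+O(1)$. So (4.3) and Lemma 1(a), applied to an $f$ that exceeds $1$ on a large ball, give
$$\mu\big(|A_t-b|\le1,\ \zeta_t\in D\big)\le Ct^{-1/2}e^{P(\beta)t+\beta b}\int_Dd\zeta .$$
Apply this at $t_1$, with $D=\{\zeta:|A_{t_2}(\hat x(\zeta))-b_2|\le C\}$. By (i) and (ii), $\int_Dd\zeta\le C\mu(|A_{t_2}-b_2|\le C')$. Bound the last probability by the same inequality with $D=Y$. ∎

We shall combine Lemma 2 with a Chernoff estimate. Let $\beta=\beta(p)$ and $|b-p\sigma_+t|\ge\delta t/2$. By Taylor's formula, for a small $\kappa=\kappa(\delta)>0$ one of the two values $\beta'=\beta\pm\kappa$ satisfies
$$P(\beta')t+\beta'b\le P(\beta)t+\beta b-\tfrac\kappa2\,|b-p\sigma_+t| .\tag{4.4}$$

## §5. Loss of memory of the initial state

A *weight* is a continuous, compactly supported $W\ge0$ on $\mathcal F\times\mathbb R$. We compare measures of the form $W(x,A_\tau(x)-a)\,\rho(dx)$, where $\rho$ is $\mu$ or $\mathrm{vol}$.

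Let $\varpi_{\rho,\beta}$ be the image under $\pi$ of
$$g_\rho(\omega,u)\,e^{P(\beta)u+\beta B(\omega,u)}\,m_\rho^-(d\omega^-)\,\nu_\beta(d\omega^+)\,du .$$
It is a finite nonzero measure, weakly continuous in $\beta$. For $\vartheta\in\mathbb R/\Gamma$ put
$$\langle W\rangle_{\rho,\beta}(\vartheta)=\int\varpi_{\rho,\beta}(dx)\int_{\vartheta-\chi(x)}W(x,b)\,e^{\beta b}\,db .\tag{5.1}$$
The inner integral is over a coset of $\Gamma$, with Haar measure. If $\Gamma=\mathbb R$, (5.1) is just a number.

For a closed set $E$, let $E^+$ be the closed set of those $x'$ for which some $x\in E$ satisfies $d(S_tx,S_tx')\le C_1e^{-\lambda(t-L)}$ for all $t\ge L$.

**Proposition.** *Let $|q|\le p_0$ and $\beta=\beta(q)$. Let $W,W'$ belong to a compact family of weights with a common compact support, and suppose that*
$$\langle W\rangle_{\rho,\beta}=\langle W'\rangle_{\rho',\beta}\ge c_0>0\quad\text{on }\mathbb R/\Gamma .$$
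*For $a\in\mathbb R$ put $Q=W(x,A_\tau-a)\rho$ and $Q'=W'(x,A_\tau-a)\rho'$. For each $\varepsilon>0$ there are $\delta,c,L_0>0$, uniform in these data, such that for $L_0\le L\le\tau/2$:*

*(a) $Q(E)\le(1+\varepsilon)Q'(E^+)$ for every closed $E\subset\{|L^{-1}A_L-q\sigma_+|\le2\delta\}$.*

*(b) If $a=q\sigma_+\tau$, then*
$$c\,\tau^{-1/2}e^{P(\beta)\tau+\beta a}\le Q(\mathcal F)\le(1+\varepsilon)Q'(\mathcal F).$$

*Proof.* Let $x=\pi(\omega,u)$, with $(\omega,u)$ in the support of $g_\rho$ or $g_{\rho'}$. For large $t\le\tau$, let $n$ and $\zeta=\zeta_t=(y,v)$ be as in §4, and set
$$R(\zeta)=B(\hat y,v)+A_{\tau-t}(\hat x(\zeta)).$$
By (3.3),
$$A_\tau(x)=s_n(\omega^+)-B(\omega,u)+R(\zeta)+\mathrm{err}.\tag{5.2}$$
The error is the difference of the values of $B$ at two points with the same height, the same future and a common stretch of past of length comparable to $\tau-t$. So for any $\eta>0$ there is $L_1$ such that $|\mathrm{err}|\le\eta$ when $\tau-t\ge L_1$.

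Let $W^+(x,b)$ and $W^-(x,b)$ be the maximum and the minimum of $W(x,b')$ over $|b'-b|\le\eta$. When $\Gamma=\mathbb R$ and $W$ is an indicator window, take continuous functions slightly above and below these. With $\omega=(\omega^-,z)$ define
$$f^\pm(z,u,b)=\int W^\pm\big(\pi(\omega,u),\,b-B(\omega,u)\big)\,g_\rho(\omega,u)\,m^-_\rho(d\omega^-).$$
These functions form a compact family as in Lemma 1.

Let $\tilde Q$ be the lift of $Q$ given by (3.1), and put $Z(\zeta)=(t-v,\ a-R(\zeta))$. From (5.2) and (4.3), for every Borel $D\subset Y$,
$$\int_DUf^-(y,Z(\zeta))\,d\zeta\ \le\ \tilde Q(\zeta_t\in D)\ \le\ \int_DUf^+(y,Z(\zeta))\,d\zeta .\tag{5.3}$$
The same holds for $Q'$, with functions $f'^{\pm}$ and *the same* $Z(\zeta)$.

Now apply Lemma 1(b) at the value $\beta'$ defined by $-P'(\beta')=Z_2/Z_1$. Change $b$ into $b-B(\omega,u)$ and use the last line of (3.3). The integral in Lemma 1(b) becomes
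$$\langle W^\pm\rangle_{\rho,\beta'}(\theta Z_1-Z_2).$$
For small $\eta$ and small $|\beta'-\beta|$ this is uniformly close to $\langle W\rangle_{\rho,\beta}(\theta Z_1-Z_2)$, and likewise for $W'$. These two limits coincide and are at least $c_0$. So we may fix $\eta$ and $\delta$ such that
$$Uf^+(y,Z)\le(1+\varepsilon)\,Uf'^{-}(y,Z),\qquad Uf^-(y,Z)\ge cZ_1^{-1/2}e^{\xi_{\beta'}\cdot Z},\tag{5.4}$$
whenever $Z_1$ is large and $|Z_2/Z_1-q\sigma_+|\le3\delta$.

For (a), take $t=L$. Let $D$ be the set of values $\zeta_L(\omega,u)$ where $g_\rho(\omega,u)>0$ and $x=\pi(\omega,u)$ lies in $E$ and has positive weight. It is $\sigma$-compact, hence Borel.

At such a point $A_\tau(x)=a+O(1)$. So (5.2) gives $Z_2=A_L(x)+O(1)$, while $Z_1=L+O(1)$. Hence (5.4) holds on $D$ when $L$ is large, and by (5.3)
$$Q(E)\le\tilde Q(\zeta_L\in D)\le(1+\varepsilon)\,\tilde Q'(\zeta_L\in D)\le(1+\varepsilon)\,Q'(E^+).$$
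The last step is property (ii).

For (b), take $t=\tau-L_1$ and $D=Y$. Now $R$ is bounded, so $Z=(\tau,a)+O(1)$ and $\beta'=\beta+O(1/\tau)$. Thus (5.4) holds on all of $Y$ for large $\tau$, and (5.3) gives both inequalities. ∎

## §6. Proof of the conditional reversibility theorem

Put $a=p\sigma_+\tau$, $Q_{\pm}=\psi(A_\tau\mp a)\,\mu$, and $\beta=\beta(q)$. We construct a density with respect to the volume that resembles $Q_+$ and whose reversal resembles $Q_-$.

Define the following functions on $\mathbb R/\Gamma$ and on $\mathcal F$:
$$\Psi_+=\langle\psi\rangle_{\mu,\beta},\qquad\Psi_-=\langle\psi\rangle_{\mu,1-\beta},\qquad G_\pm(x)=\Psi_\pm\big(\chi(Ix)+\theta\tau\mp a\big).$$
They are continuous, and positive because $\psi$ is a window. When $\Gamma=\mathbb R$ they are constants.

Fix a continuous, compactly supported $\psi_1\ge0$ with integral $1$ on every coset of $\Gamma$; a suitable tent function will do. Put $\psi_0(b)=e^{-\beta b}\psi_1(b)$, and introduce the weights
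$$\begin{aligned}
W_+(x,b)&=\psi_0(b)\,\Psi_+(\chi(x)+b)\,G_-(x),\\
W_-(x,b)&=e^{-b}\psi_0(-b)\,\Psi_-(\chi(x)+b)\,G_+(x).
\end{aligned}$$
They depend continuously on $\beta$ and on $\theta\tau\pm a$ modulo $\Gamma$, so they form a compact family. By (5.1) and the choice of $\psi_0$,
$$\langle W_+\rangle_{\mathrm{vol},\beta}=c_+\Psi_+,\qquad\langle W_-\rangle_{\mathrm{vol},1-\beta}=c_-\Psi_-,\tag{6.1}$$
where $c_+=\varpi_{\mathrm{vol},\beta}(G_-)$ and $c_-=\varpi_{\mathrm{vol},1-\beta}(G_+)$.

We next check that the two weights are exchanged by reversal. Since $S_\tau Jx=Ix$, (3.2) and (1.2) give
$$\chi(Jx)-A_\tau(x)\equiv\chi(Ix)+\theta\tau .$$
With $b=A_\tau(x)+a$ we have $A_\tau(Jx)-a=-b$. Therefore
$$\Psi_+(\chi(Jx)-b)=G_+(x),\qquad G_-(Jx)=\Psi_-(\chi(x)+b),$$
the second identity being the same congruence at the point $Jx$. Hence
$$W_+(Jx,-b)\,e^{-A_\tau(x)}=e^aW_-(x,b).$$
By (1.2), for every Borel set $E'$,
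$$\int_{E'}W_+(x,A_\tau-a)\,d\mathrm{vol}=e^a\int_{JE'}W_-(x,A_\tau+a)\,d\mathrm{vol}.\tag{6.2}$$

We define
$$K(q)=c_-/c_+ .\tag{6.3}$$
It is bounded away from $0$ and $\infty$ by compactness. If $\Gamma=\mathbb R$ it depends only on $q$. In the lattice case it also depends on $\theta\tau\pm a$ modulo $\Gamma$.

*Proof of (a).* Let $E\subset\mathcal G_q$ be closed. Motions in $E^+$ have, up to $O(1)$, the same entropy creation in $[\tau-L,\tau]$ as the corresponding motions in $E$, because $\tau-L\ge L$. By (1.2), $|L^{-1}A_L+q\sigma_+|\le2\delta$ on $JE^+$ when $L$ is large.

Apply part (a) of the Proposition at $q$, then (6.2), then the Proposition at $-q$. This is legitimate by (6.1) and $\beta(-q)=1-\beta$. We get
$$\begin{aligned}
Q_+(E)&\le\frac{1+\varepsilon}{c_+}\int_{E^+}W_+(x,A_\tau-a)\,d\mathrm{vol}\\
&=\frac{(1+\varepsilon)e^a}{c_+}\int_{JE^+}W_-(x,A_\tau+a)\,d\mathrm{vol}\\
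&\le(1+\varepsilon)^2e^aK(q)\,Q_-\big((JE^+)^+\big).
\end{aligned}\tag{6.4}$$
By (1.2) and the triangle inequality, $(JE^+)^+\subset JE^L$ if we take $C_0=C_1(1+\mathrm{Lip}\,I)$ in (2.1).

It remains to compare the normalizations. Run the same chain backwards, with $q=p$ and part (b) of the Proposition. This gives
$$e^aK(p)\,Q_-(\mathcal F)\le(1+\varepsilon)^2Q_+(\mathcal F).$$
Together with (6.4), this is (2.2) with $(1+\varepsilon)^4$ in place of $1+\varepsilon$, and $\varepsilon$ is arbitrary.

*Proof of (b).* Let now $\beta=\beta(p)$ and $\Omega=\tau^{-1/2}e^{P(\beta)\tau+\beta a}$. By the Proposition, $Q_+(\mathcal F)\ge c\,\Omega$.

Split the event $|A_L-p\sigma_+L|>\delta L$ according to the integer $b$ nearest to $A_L$. On the support of $Q_+$, the entropy created in $[L,\tau]$ is then $a-b+O(1)$. Apply Lemma 2 with the value $\beta'$ of (4.4) on $[0,L]$, and with $\beta$ on $[L,\tau]$. As $\tau-L\ge\tau/2$, the $b$-th piece has $Q_+$-measure at most
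$$C\,\Omega\,e^{-\kappa|b-p\sigma_+L|/2}.$$
The sum over $b$ is at most $C\Omega e^{-cL}$. The last layer is treated in the same way, with the two segments exchanged.

Finally, (2.3) follows by applying (a) to $E\cap\mathcal G_p$ and using (b). ∎

## §7. Proof of the converse statements

*Theorem 2(a).* Apply Lemma 2 to the consecutive intervals $[0,\tau]$ and $[\tau,\tau+t]$. Use $\beta(p)$ on the first. On the second use (4.4) around $\beta(1)=0$, where $P=0$. Sum as in §6 and divide by $Q_+(\mathcal F)\ge c\,\Omega$. We find that, outside a set of $\mu_{\tau,p}$-probability $Ce^{-ct}$, the average of $\sigma$ over $[\tau,\tau+t]$ is within $\sigma_+/2$ of $\sigma_+$. By the invariance of $\mu$, the same is true of $[-t,0]$.

This applies also to $\mu_{\tau,-p}$. By (1.2), the averages of $\sigma$ along $Jy$ over these two intervals are then within $\sigma_+/2$ of $-\sigma_+$. So the averages along $x$ and $Jy$ differ by at least $\sigma_+$. This excludes $d_0$-closeness, if $d_0$ is so small that $\sigma$ varies by less than $\sigma_+$ over a distance $d_0$. ∎

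*Theorem 2(b).* The construction of $H$, the results of §3–4, and the lower bound in the Proposition use only that $\sigma$ is Hölder, odd and not a coboundary. So they apply to $\Xi$.

Write $\mathcal P$ for the pressure, and let $\mu^\alpha$ be the equilibrium state of $-\lambda_u-\alpha\Xi$. Choose $\alpha,\alpha'$ with $\mu^\alpha(\Xi)=q$ and $\mu^{\alpha'}(\Xi)=-q$. Call $\mu^\Xi_{\tau,\pm q}$ the two conditioned states.

For a Hölder observable $F$ with time integral $F_\tau$, one has $\tau^{-1}\log\mu(e^{F_\tau})\to\mathcal P(-\lambda_u+F)$, [K], [Wa]. Together with the lower bound on the normalization, this gives for every real $\kappa$
$$\limsup_{\tau\to\infty}\tau^{-1}\log\mu^\Xi_{\tau,q}(e^{\kappa F_\tau})\le\mathcal P(-\lambda_u-\alpha\Xi+\kappa F)-\mathcal P(-\lambda_u-\alpha\Xi).$$
By Jensen's inequality and the differentiability of the pressure, $\mu^\Xi_{\tau,q}(F_\tau/\tau)\to\mu^\alpha(F)$. In the same way $\mu^\Xi_{\tau,-q}(F_\tau/\tau)\to\mu^{\alpha'}(F)$.

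If (2.3) holds, so does Corollary 1. Comparing time averages along the coupled motions gives $\mu^\alpha=I\mu^{\alpha'}$.

Reversal exchanges the stable and unstable directions, so $I\mu^{\alpha'}$ is the equilibrium state of $-\lambda_u-\sigma+\alpha'\Xi$. Hölder potentials with the same equilibrium state differ by a coboundary and a constant, [PP]. Hence $\sigma-(\alpha+\alpha')\Xi$ is cohomologous to a constant. The constant is $0$ because the function is odd, and $\alpha+\alpha'\neq0$ because $\sigma_+>0$. ∎

## §8. Concluding remarks

1) Theorem 1 does not follow from the equivalence of ensembles used in [BJ]. Under $\mu_{\tau,p}$, the entropy created in $[L,\tau-L]$ is fixed up to $O(L)$. In the biased Gibbs state it fluctuates on the scale $\sqrt\tau$. For $L=o(\sqrt\tau)$ the two ensembles are therefore asymptotically singular on that interval, and yet the conditioned state at $p$ matches the reversal of the one at $-p$.

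2) Comparing conditioned laws through a local limit theorem for the unobserved part is a classical idea for independent variables, [DF]. Sharp asymptotics for the probability of $p$ itself are the subject of [Wa], and are not claimed here. What is new is the comparison of arbitrary sets of motions in two mutually singular stationary states, with a multiplicative error.

3) A very rare pattern may force the layers to dissipate at a rate $q\ne p$. The estimate (2.2) then carries the factor $K(q)/K(p)$, which the exponential scale cannot see.

4) Some questions remain open. The proof gives no explicit bound on $L_0(\varepsilon)$, since it uses no quantitative mixing. The endpoints $p=\pm p^*$ are not covered. For sets of motions whose layers are extremal, or dissipate at two different rates, we add only (2.3) to the known statements on the exponential scale.

## References

[B] R. Bowen, *Symbolic dynamics for hyperbolic flows*, Amer. J. Math. **95** (1973), 429–460.

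[BJ] M. V. S. Bonança, C. Jarzynski, *Conditional reversibility in nonequilibrium stochastic systems*, Phys. Rev. E **93** (2016); arXiv:1601.02545.

[BL] M. Babillot, F. Ledrappier, *Lalley's theorem on periodic orbits of hyperbolic flows*, Ergodic Theory Dynam. Systems **18** (1998), 17–39.

[BR] R. Bowen, D. Ruelle, *The ergodic theory of Axiom A flows*, Invent. Math. **29** (1975), 181–202.

[CJPS] N. Cuneo, V. Jakšić, C.-A. Pillet, A. Shirikyan, *Fluctuation theorem and thermodynamic formalism*, arXiv:1712.05167; *What is a Fluctuation Theorem?*, arXiv:2602.11768.

[CT] R. Chetrite, H. Touchette, *Nonequilibrium Markov processes conditioned on large deviations*, Ann. Henri Poincaré **16** (2015); arXiv:1405.5157.

[DF] P. Diaconis, D. Freedman, *Conditional limit theorems for exponential families and finite versions of de Finetti's theorem*, J. Theoret. Probab. **1** (1988), 381–410.

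[DN] D. Dolgopyat, P. Nándori, *On mixing and the local central limit theorem for hyperbolic flows*, Ergodic Theory Dynam. Systems **40** (2020); arXiv:1710.08568.

[ES] D. J. Evans, D. J. Searles, *Equilibrium microstates which generate second law violating steady states*, Phys. Rev. E **50** (1994), 1645–1648.

[G1] G. Gallavotti, *Fluctuation patterns and conditional reversibility in nonequilibrium systems*, Ann. Inst. H. Poincaré A **70** (1999), 429–443; chao-dyn/9703007.

[G2] G. Gallavotti, *Fluctuation theorem and chaos*, arXiv:0802.3694; *Nonequilibrium and fluctuation relation*, arXiv:1906.10069.

[GC] G. Gallavotti, E. G. D. Cohen, *Dynamical ensembles in stationary states*, J. Stat. Phys. **80** (1995), 931–970.

[Ge] G. Gentile, *Large deviation rule for Anosov flows*, Forum Math. **10** (1998), 89–118.

[J] C. Jarzynski, *Rare events and the convergence of exponentially averaged work values*, Phys. Rev. E **73** (2006), 046105.

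[K] Y. Kifer, *Large deviations in dynamical systems and stochastic processes*, Trans. Amer. Math. Soc. **321** (1990), 505–524.

[La] S. Lalley, *Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits*, Acta Math. **163** (1989), 1–55.

[MV] C. Maes, E. Verbitskiy, *Large deviations and a fluctuation symmetry for chaotic homeomorphisms*, Comm. Math. Phys. **233** (2003), 137–151.

[PP] W. Parry, M. Pollicott, *Zeta functions and the periodic orbit structure of hyperbolic dynamics*, Astérisque **187–188** (1990).

[PW] M. Pollicott, C. P. Walkden, *Livšic theorems for connected Lie groups*, Trans. Amer. Math. Soc. **353** (2001), 2879–2895.

[S] Ya. G. Sinai, *Gibbs measures in ergodic theory*, Russian Math. Surveys **27** (1972), 21–69.

[St] V. Strassen, *The existence of probability measures with given marginals*, Ann. Math. Statist. **36** (1965), 423–439.

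[W] C. P. Walkden, *Livšic theorems for hyperbolic flows*, Trans. Amer. Math. Soc. **352** (2000), 1299–1313.

[Wa] S. Waddington, *Large deviation asymptotics for Anosov flows*, Ann. Inst. H. Poincaré Anal. Non Linéaire **13** (1996), 445–484.
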